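\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fval}{fval}
\DeclareMathOperator{\rand}{rand}
\DeclareMathOperator{\cost}{cost}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Randomized on-line partitioning of width $w$ posets\\ into $w^{\gamma+o(1)}$ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that randomized on-line chain partitioning obeys a power law. There is a constant $\gamma\in[2,4]$ such that $w^{\gamma}(\ln n+2)$ chains suffice in expectation for posets of width $w$ and size $n$, while $w^{\gamma-\varepsilon}$ chains are needed already for $n$ polynomial in $w$. In the fractional version of the problem the size plays no role: the value is $w^{\gamma+o(1)}$ and lies between $\binom{w+1}{2}$ and $\binom{w+1}{2}^2$. The best published upper bound, due to Bosek and Krawczyk, is $w^{O(\log\log w)}$; it holds for deterministic algorithms, for which we prove no new upper bound.
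\end{abstract}

\maketitle

\section{Introduction}

An \emph{on-line chain partitioning algorithm} is shown the elements $x_1,\ldots,x_n$ of a poset one after another. It has to choose a chain for $x_i$ knowing only the order on $\{x_1,\ldots,x_i\}$, and it may never revise this choice. Off-line, $w$ chains suffice for a poset of width $w$ by Dilworth's theorem \cite{Dil50}. We write $\val(w)$ for the number of chains that the best deterministic on-line algorithm needs on posets of width at most $w$.

That $\val(w)$ is finite was proved by Kierstead.

\begin{theorem}[\cite{Kie81}]
$\val(w)\leq (5^w-1)/4$.
\end{theorem}

Bosek and Krawczyk \cite{BK15} lowered the bound to $w^{O(\log w)}$, and a shorter proof was found by Bosek, Kierstead, Krawczyk, Matecki, and Smith \cite{BKKMS18}. The best published bound is the following.

\begin{theorem}[\cite{BK21}]\label{thm:BK}
$\val(w)\leq w^{O(\log\log w)}$.
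\end{theorem}

From below, Szemer\'edi showed that $\val(w)\geq\binom{w+1}{2}$ (see \cite{Kie86}), and a factor $2-o(1)$ was gained in \cite{BFKKMM12}. Kierstead \cite{Kie81} asked whether the number of chains can be polynomial in $w$. Behind his question stands a wider one: what is the order of growth?

We study both questions for randomized algorithms. As usual, the input is fixed before the coins are tossed. Let $\rand(w,n)$ be the least $r$ such that some randomized on-line algorithm uses at most $r$ chains in expectation on every poset of width at most $w$ with at most $n$ elements. We know of no earlier bound on $\rand(w,n)$ beyond those that hold for deterministic algorithms. Our first result is an algorithm.

\begin{theorem}\label{thm:alg}
There is a randomized on-line algorithm that, without knowing $w$ or $n$, partitions every poset of width $w$ and size $n$ into at most $\binom{w+1}{2}^2(\ln n+2)$ chains in expectation.
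\end{theorem}

The main result says that the upper and lower bounds meet at a single exponent.

\begin{theorem}\label{thm:main}
There is a constant $\gamma\in[2,4]$ with the following properties.
\begin{enumerate}
\item $\rand(w,n)\leq w^{\gamma}(\ln n+2)$ for all $w$ and $n$.
\item For every $\varepsilon>0$ there is $C$ such that $\rand(w,n)\geq w^{\gamma-\varepsilon}$ whenever $w\geq C$ and $n\geq w^C$.
\end{enumerate}
In particular, $\rand(w,n)=w^{\gamma+o(1)}$ whenever $n$ is superpolynomial in $w$ and $\log n=w^{o(1)}$.
\end{theorem}

Two limitations should be stated at once. We do not find the value of $\gamma$. Also, because of the factor $\ln n$, these theorems do not answer Kierstead's question in its original, deterministic form; about $\val(w)$ they say only that $\val(w)\geq w^{\gamma-o(1)}$.

\subsection{Fractional and weighted variants}

Both theorems come from a variant in which only one chain is built. A \emph{selector} is a randomized on-line algorithm that accepts or rejects each element when it arrives, so that the accepted elements always form a chain. Let $F(w,n)$ be the least $F$ such that some selector accepts each element with probability at least $1/F$ on all posets of width at most $w$ with at most $n$ elements, and put
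$$\fval(w)=\sup_n F(w,n).$$
This is the fractional relaxation of $\val(w)$. Indeed, view the outcomes of the coins as a continuum of colors of total measure $F$. Then each element receives colors of measure at least $1$, and incomparable elements receive disjoint sets of colors.

\begin{theorem}\label{thm:frac}
For every $w$,
$$\binom{w+1}{2}\leq\fval(w)\leq\binom{w+1}{2}^2.$$
Moreover, $w^{\gamma-o(1)}\leq\fval(w)\leq w^\gamma$, where $\gamma$ is the constant of Theorem \ref{thm:main}.
\end{theorem}

For comparison, Felsner \cite{Fel97} proved that $\binom{w+1}{2}$ is the exact deterministic value when every element is maximal on arrival.

The exponent $\gamma$ can also be described with no error term. In a \emph{weighted} input, each element $x$ arrives with a rational weight $\omega(x)\in(0,1]$, and every antichain has total weight at most $1$. Selecting elements with probability governed by a fractional solution is similar in spirit to on-line contention resolution \cite{FSZ16}.

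\begin{theorem}\label{thm:weighted}
There is a selector that accepts every element $x$ of every weighted input with probability at least $\omega(x)^{\gamma}$. If $\beta<\gamma$ and $c>0$, then no selector guarantees probability $c\,\omega(x)^\beta$.
\end{theorem}

Several ingredients come from earlier work. The reduction in Section \ref{sec:levels}, and the idea of coloring edges between consecutive antichains, are due to Bosek and Krawczyk \cite{BK15,BK21}; we follow the presentation in \cite{BKKMS18}. The lower bound in Theorem \ref{thm:frac} adapts Szemer\'edi's strategy. Sampling colors from a fractional on-line coloring is a standard device; see, for example, \cite{CPW19}. The new ingredients are the invariant \eqref{eq:P} with Lemma \ref{lem:split}, and the use of substitution in Section \ref{sec:exponent}.

\section{Notation}

An \emph{input} is a finite poset together with the order in which its elements are presented. Up to isomorphism there are finitely many inputs of size at most $n$, and finitely many deterministic algorithms for them. Hence the optima defining $F(w,n)$ and $\rand(w,n)$ are attained. Clearly, $F(w,n)$ is non-decreasing in both arguments.

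For maximum antichains $A,B$ of a poset, we write $A\sqsubseteq B$ if every element of $A$ is below or equal to an element of $B$. We denote by $G(A,B)$ the bipartite graph whose classes are disjoint copies of $A$ and $B$ and whose edges are the pairs $(a,b)$ with $a\leq b$.

Let $G$ be a bipartite graph with classes of equal size. A \emph{fractional matching} of $G$ is a doubly stochastic matrix $X$ whose non-zero entries are edges of $G$. By Birkhoff's theorem \cite{Bir46}, the fractional matchings are exactly the convex combinations of perfect matchings. A \emph{mass} on $G$ is a non-negative function $\mu$ on its edges. We put
$$\cost(X,\mu)=\sum_{e:\,X(e)>0}\frac{X(e)}{\mu(e)},$$
where $1/0=\infty$. The mass $\mu$ is \emph{safe} if $\sum_{e\in M}1/\mu(e)\leq1$ for every perfect matching $M$ of $G$. Equivalently, $\cost(X,\mu)\leq 1$ for every fractional matching $X$ of $G$.

\section{Layers and levels}\label{sec:levels}

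We first assign each element, deterministically and on-line, to a \emph{layer}. Let $P_s$ be the set of elements assigned so far to the layers $1,\ldots,s$. A new element $x$ goes to the least layer $t\geq1$ such that $P_s\cup\{x\}$ has width at most $s$ for all $s\geq t$.

\begin{proposition}\label{prop:layers}
On an input of width $w$, only the layers $1,\ldots,w$ are used, and each $P_s$ always has width at most $s$. When $x$ is assigned to layer $t$, it lies in a $t$-element antichain of $P_t$.
\end{proposition}

\begin{proof}
The first sentence is immediate from the rule. The second is trivial for $t=1$. For $t\geq2$, the minimality of $t$ shows that $P_{t-1}\cup\{x\}$ has an antichain of size $t$. This antichain contains $x$, since $P_{t-1}$ has width at most $t-1$.
\end{proof}

Fix $t$. Let $Q$ be the poset $P_t$ extended by two artificial $t$-element antichains, $\bot$ below everything else and $\top$ above everything else. Then $Q$ has width exactly $t$ at all times. We maintain a sequence
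$$\bot=L_0\sqsubseteq L_1\sqsubseteq\cdots\sqsubseteq L_k=\top$$
of $t$-element antichains of $Q$, called \emph{levels}, starting with $\bot,\top$. Levels may share elements. A pair of consecutive levels is a \emph{gap}. One level is inserted for each element of layer $t$, by means of the next lemma.

\begin{lemma}\label{lem:levels}
When an element $x$ of layer $t$ arrives, there are a gap $(A,B)$ and a $t$-element antichain $Z$ of $Q$ such that $x\in Z$ and $A\sqsubseteq Z\sqsubseteq B$. Both $G(A,Z)$ and $G(Z,B)$ have perfect matchings.
\end{lemma}

\begin{proof}
Partition the current poset $Q$ into chains $C_1,\ldots,C_t$ with $x\in C_1$. A $t$-element antichain $A$ has exactly one element $a_i$ in each $C_i$. We have $A\sqsubseteq B$ if and only if $a_i\leq b_i$ for all $i$: indeed, $b_i<a_i\leq b_j$ is impossible. So $G(A,B)$ has a perfect matching whenever $A\sqsubseteq B$.

The coordinatewise maximum $A\vee B$ and minimum $A\wedge B$ of two $t$-element antichains are again antichains \cite{Dil60}. For example, if $i\neq j$ and $\max(a_i,b_i)<\max(a_j,b_j)=a_j$, then $a_i<a_j$, a contradiction; the other cases are symmetric.

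The first coordinates of the levels form a non-decreasing sequence in $C_1$ that runs from $\bot$ to $\top$ and avoids the new element $x$. So some gap $(A,B)$ has $a_1<x<b_1$. By Proposition \ref{prop:layers}, there is a $t$-element antichain $N$ of $Q$ containing $x$. Then $Z=(N\vee A)\wedge B$ is as required.
\end{proof}

The choice of $Z$ is made by any fixed rule that depends only on the input seen so far. The graph of a gap never changes after the gap is created. By transitivity, if $(a,z)$ is an edge of $G(A,Z)$ and $(z,b)$ is an edge of $G(Z,B)$, then $(a,b)$ is an edge of $G(A,B)$.

\section{The algorithm -- general idea}

Our goal is the following statement about a single layer.

\begin{proposition}\label{prop:layer}
For every $t$ there is a selector that accepts each element of layer $t$ with probability at least $t^{-3}$.
\end{proposition}

The selector maintains a random \emph{thread}. A thread picks at most one element from each level, and the picked elements are non-decreasing along the sequence of levels. At the start it picks a uniformly random pair from $\bot\times\top$. The pick on any other level is made when this level is inserted and is never changed. An element $x$ of layer $t$ is accepted if it is picked on the level inserted for $x$. Thus the accepted elements form a chain.

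For a gap $(A,B)$ and an edge $(a,b)$ of $G(A,B)$, let
$$\mu(a,b)=t^3\cdot\Pr(\text{the thread picks $a$ on $A$ and $b$ on $B$}).$$
These numbers depend only on the input seen so far, so the selector knows them. We keep the following invariant:
\begin{equation}\label{eq:P}
\text{For every gap $(A,B)$, the mass $\mu$ on $G(A,B)$ is safe.}\tag{P}
\end{equation}
It holds at the start, because every edge of $G(\bot,\top)$ has mass $t$ and a perfect matching has $t$ edges.

Invariant \eqref{eq:P} gives mass at least $1$ to every edge that lies in a perfect matching, which is all that Proposition \ref{prop:layer} needs. We ask for more because a sum of reciprocals along a matching, unlike a bound on single edges, can be passed on to both new gaps with no loss when a level is inserted. This is proved in the next section.

Selectors yield partitions as follows.

\begin{lemma}\label{lem:sample}
Suppose a selector accepts each of at most $n$ given elements with probability at least $1/F$. Then these elements can be partitioned on-line into at most $F(\ln n+2)$ chains in expectation.
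\end{lemma}

\begin{proof}
Consider independent copies $S_1,S_2,\ldots$ of the selector, and put an element into chain $j$ if $S_j$ is the first copy that accepts it. A copy is simulated, from the beginning of the input, only once it is needed. More than $j$ chains are used with probability at most $n(1-1/F)^j$. So the expected number of chains is at most
$$\sum_{j\geq0}\min\{1,\,n(1-1/F)^j\}\leq\lceil F\ln n\rceil+F\leq F(\ln n+2).\qedhere$$
\end{proof}

Recall that $\sum_{t=1}^w t^3=\binom{w+1}{2}^2$. Applying Lemma \ref{lem:sample} and Proposition \ref{prop:layer} to every layer separately proves Theorem \ref{thm:alg}. If instead we choose a single layer $t\leq w$ with probability $t^3/\binom{w+1}{2}^2$ and run its selector, we get
\begin{equation}\label{eq:upper}
\fval(w)\leq\binom{w+1}{2}^2\leq w^4.
\end{equation}

\section{The details of the algorithm}

Suppose a level $Z$ is inserted into a gap $(A,B)$. Write $G=G(A,B)$, $G_1=G(A,Z)$, and $G_2=G(Z,B)$, and let $\mu$ be a safe mass on $G$. A \emph{path} is a triple $(a,z,b)$ such that $(a,z)$ is an edge of $G_1$ and $(z,b)$ is an edge of $G_2$. A \emph{routing} is a non-negative function $g$ on the paths such that
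$$\sum_z g(a,z,b)\leq\mu(a,b)\qquad\text{for every edge $(a,b)$ of $G$.}$$
We set $g=0$ on all other triples. A routing induces masses on $G_1$ and $G_2$:
$$\mu_1^g(a,z)=\sum_b g(a,z,b),\qquad \mu_2^g(z,b)=\sum_a g(a,z,b).$$

\subsection{Splitting a safe mass}

We first find a routing that is good for one given pair of fractional matchings.

\begin{lemma}\label{lem:pair}
For all fractional matchings $X_1$ of $G_1$ and $X_2$ of $G_2$, there is a routing $g$ such that $\cost(X_1,\mu_1^g)\leq1$ and $\cost(X_2,\mu_2^g)\leq1$.
\end{lemma}

\begin{proof}
The matrix product $X=X_1X_2$ is doubly stochastic. If $X(a,b)>0$, then there is a path $(a,z,b)$, so $(a,b)$ is an edge of $G$. Thus $X$ is a fractional matching of $G$, and $\cost(X,\mu)\leq1$. Put $c(a,b)=X(a,b)/\mu(a,b)$ if $X(a,b)>0$, and $c(a,b)=0$ otherwise. All these numbers are finite, and $\sum_{a,b}c(a,b)\leq1$. Define
$$g(a,z,b)=\frac{X_1(a,z)\,X_2(z,b)}{c(a,b)}$$
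whenever the numerator is positive, and $g(a,z,b)=0$ otherwise. If $X(a,b)>0$, then $\sum_z g(a,z,b)=\mu(a,b)$; if not, this sum is $0$. So $g$ is a routing.

Fix $(a,z)$ with $X_1(a,z)>0$. The numbers $X_2(z,b)$, $b\in B$, sum to $1$. Since a weighted harmonic mean does not exceed the corresponding arithmetic mean,
$$\frac{X_1(a,z)}{\mu_1^g(a,z)}
=\Bigg(\sum_{b:\,X_2(z,b)>0}\frac{X_2(z,b)}{c(a,b)}\Bigg)^{-1}
\leq\sum_b X_2(z,b)\,c(a,b).$$
We sum over all such pairs $(a,z)$. The columns of $X_2$ also sum to $1$, so
$$\cost(X_1,\mu_1^g)\leq\sum_{a,b}c(a,b)\sum_z X_2(z,b)=\sum_{a,b}c(a,b)\leq1.$$

In the same way, if $X_2(z,b)>0$, then the numbers $X_1(a,z)$, $a\in A$, sum to $1$, and
$$\frac{X_2(z,b)}{\mu_2^g(z,b)}\leq\sum_a X_1(a,z)\,c(a,b).$$
Summing over $(z,b)$ and using the row sums of $X_1$, we get $\cost(X_2,\mu_2^g)\leq1$.
\end{proof}

To treat all matchings at once, we use a special case of the minimax theorem \cite{Sio58}. Let $f_1,\ldots,f_m$ be continuous convex functions on a non-empty compact convex set $\mathcal K\subseteq\mathbb R^d$. If every convex combination of them takes a value at most $1$ somewhere on $\mathcal K$, then at some point of $\mathcal K$ all of them are at most $1$.

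\begin{lemma}\label{lem:split}
There is a routing $g$ such that both $\mu_1^g$ and $\mu_2^g$ are safe.
\end{lemma}

\begin{proof}
The routings form a non-empty compact convex set $\mathcal K$. Fix $\varepsilon>0$. For $i\in\{1,2\}$ and a perfect matching $M$ of $G_i$, the function
$$f_{i,M}(g)=\sum_{e\in M}\frac{1}{\mu_i^g(e)+\varepsilon}$$
is continuous and convex on $\mathcal K$. Every convex combination of these functions has the form
$$\lambda\sum_e\frac{X_1(e)}{\mu_1^g(e)+\varepsilon}+(1-\lambda)\sum_e\frac{X_2(e)}{\mu_2^g(e)+\varepsilon},$$
where $\lambda\in[0,1]$ and $X_i$ is a fractional matching of $G_i$. Here we use that both graphs have perfect matchings. By Lemma \ref{lem:pair}, this expression is at most $1$ for some routing. Hence there is a routing $g_\varepsilon$ at which every $f_{i,M}$ is at most $1$. Any limit point of $g_\varepsilon$ as $\varepsilon\to0$ is the required routing.
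\end{proof}

\subsection{Extending the thread}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Suppose \eqref{eq:P} holds and an element $x$ of layer $t$ arrives. Insert the level $Z$ of Lemma \ref{lem:levels} into its gap $(A,B)$, and fix a routing $g$ as in Lemma \ref{lem:split}. The choice of $g$ does not depend on the coins.

If the thread has picked $a$ on $A$ and $b$ on $B$, it picks $z$ on $Z$ with probability $g(a,z,b)/\mu(a,b)$, and it picks nothing on $Z$ with the remaining probability. If it lacks a pick on $A$ or on $B$, it picks nothing on $Z$. Since $g$ vanishes outside the paths, the picks remain non-decreasing.

The thread picks $a,z,b$ on $A,Z,B$ with probability $g(a,z,b)/t^3$. So the masses in the two new gaps are exactly $\mu_1^g$ and $\mu_2^g$, while the other gaps are unaffected. Thus \eqref{eq:P} is kept. Finally, take a perfect matching of $G_1$ and its edge $(a,x)$. As $\mu_1^g$ is safe, $\mu_1^g(a,x)\geq1$. So $x$ is accepted with probability at least $t^{-3}$.
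\end{proof}

\section{The exponent}\label{sec:exponent}

We define
$$\gamma=\sup_{w\geq2,\ n\geq1}\frac{\log F(w,n)}{\log w}.$$
Then $\fval(w)\leq w^\gamma$ for all $w$, and $\gamma\leq4$ by \eqref{eq:upper}. In this section we show that $\gamma\geq2$ and that the supremum is a limit.

When we construct an input for a selector, we let it depend on the selector's acceptance probabilities, but never on the outcomes of its coins. The result is therefore a fixed input, to which the selector's guarantee applies.

\subsection{A quadratic lower bound}

\begin{lemma}\label{lem:lower}
$\fval(w)\geq\binom{w+1}{2}$. In particular, $\gamma\geq2$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and $n>w^4/\varepsilon+w^2$. Take a selector that guarantees probability $p=1/F(w,n)\geq w^{-4}$. For a set $K$ of presented elements, let $E(K)$ be the event that some element of $K$ is accepted.

We play rounds $k=w,w-1,\ldots,1$. Round $k$ builds a chain $K_k$ and an antichain $D_k$, both initially empty. Each new element $x$ of round $k$ is
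\begin{itemize}
\item above all elements of $K_k$ and incomparable with all elements of $D_k$,
\item below all elements of $D_j$ and incomparable with all elements of $K_j$, for each $j>k$.
\end{itemize}
These rules define a partial order. We add $x$ to $K_k$ if this raises $\Pr(E(K_k))$ by at least $\varepsilon p$, and to $D_k$ otherwise. The round ends when $|D_k|=k$.

The elements of round $k$ are covered by $k$ chains: one consists of $K_k$ and the latest element, and the others are singletons. An antichain that avoids all the sets $D_k$ has at most $w$ elements. Otherwise, let $k$ be largest such that it meets $D_k$. Then it has no element from later rounds, at most $k$ from round $k$, and at most one from each $K_j$ with $j>k$. So the width never exceeds $w$.

Elements of different chains $K_k$ are incomparable, so the events $E(K_k)$ are disjoint. Hence these chains hold at most $1/(\varepsilon p)\leq w^4/\varepsilon$ elements in total, and all rounds end within $n$ steps.

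For each $x\in D_k$, the probability that both $x$ and an element of $K_k$ are accepted is at least $(1-\varepsilon)p$. These $k$ events are disjoint because $D_k$ is an antichain. Therefore
$$1\geq\sum_{k=1}^w\Pr(E(K_k))\geq(1-\varepsilon)\,p\binom{w+1}{2}.$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Substitution}

The next lemma shows that an algorithm can be charged only for the chains it really opens.

\begin{lemma}\label{lem:restart}
Consider a randomized on-line algorithm that builds disjoint chains and may leave elements unassigned. Suppose that, on every input of width at most $w$ and size at most $n$, it assigns each element with probability at least $p>0$ and opens at most $q$ chains in expectation. Then $F(w,n)\leq q/p$. In particular, $F(w,n)\leq\rand(w,n)$.
\end{lemma}

\begin{proof}
Let $r_i$ be the probability that $x_i$ opens a new chain. It is determined by the first $i$ elements, and $\sum_i r_i\leq q$.

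Our selector draws $u$ uniformly from $[0,q)$. It rejects all elements until the first step $i$ at which $r_1+\cdots+r_i>u$. At that step it samples a run of the algorithm on $x_1,\ldots,x_i$, conditioned on $x_i$ opening a new chain. It continues this run and accepts exactly the elements put into that chain, including $x_i$. Thus $x_j$ is accepted with probability
$$\sum_{i\leq j,\ r_i>0}\frac{r_i}{q}\,\Pr(x_j\text{ is in the chain opened by }x_i\mid x_i\text{ opens a chain})
=\frac{\Pr(x_j\text{ is assigned})}{q}\geq\frac pq.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:subst}
Fix $W$, $n$, and $m$. Consider inputs of size at most $n$ in which each element $x$ arrives with a positive integer $b(x)$, and these integers sum to at most $W$ on every antichain. There is a selector that accepts each element $x$ of such an input with probability at least $F(b(x),m)/F(W,nm)$.
\end{lemma}

\begin{proof}
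Let $S$ be a selector that guarantees probability $p=1/F(W,nm)$ for width $W$ and size $nm$. When $x$ arrives, we present to $S$ a \emph{block} $B_x$, which is an input of width at most $b(x)$ and size at most $m$. Every element of $B_x$ is related to every element of an earlier block $B_y$ as $x$ is related to $y$. However the blocks are chosen, the poset presented to $S$ has width at most $W$ and size at most $nm$. We accept $x$ if $S$ accepts some element of $B_x$. The accepted elements form a chain.

It remains to choose $B_x$. With the earlier blocks fixed, the action of $S$ on the next block is itself a selector for inputs of width at most $b(x)$ and size at most $m$, and it guarantees probability $p$. Let $q$ be the maximum, over these finitely many inputs, of the probability that it accepts at least one element. By Lemma \ref{lem:restart}, $q\geq p\,F(b(x),m)$. We take for $B_x$ an input that attains $q$.
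\end{proof}

Taking $W=ab$ and $b(x)=b$ for all elements of an input of width at most $a$, we obtain
\begin{equation}\label{eq:product}
F(ab,nm)\geq F(a,n)\,F(b,m).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:frac}]
The explicit bounds on $\fval(w)$ are \eqref{eq:upper} and Lemma \ref{lem:lower}, and they give $\gamma\in[2,4]$. Since $F(w,n)\leq w^\gamma$, Lemma \ref{lem:sample} proves part (1) of Theorem \ref{thm:main}.

Let $\varepsilon\in(0,1)$. Choose $a\geq2$ and $m$ such that $F(a,m)\geq a^{\gamma-\varepsilon/2}$. Given $w\geq a$, put $k=\lfloor\log_a w\rfloor$. By \eqref{eq:product},
$$F(w,m^k)\geq F(a,m)^k\geq(w/a)^{\gamma-\varepsilon/2},$$
which is at least $w^{\gamma-\varepsilon}$ for large $w$. Moreover, $m^k\leq w^{\log_a m}$. This gives $\fval(w)\geq w^{\gamma-o(1)}$. Together with Lemma \ref{lem:restart}, it also proves part (2) of Theorem \ref{thm:main}.
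\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
A selector that guarantees $c\,\omega(x)^\beta$, applied with all weights equal to $1/w$, shows that $\fval(w)\leq w^\beta/c$. By Theorem \ref{thm:frac}, this forces $\beta\geq\gamma$.

For the positive part, fix $n$ and $\varepsilon\in(0,1)$. The positive sequence $\fval(j)/j^{\gamma+\varepsilon}$ tends to $0$. So there are arbitrarily large $W$ at which it is no larger than at any earlier index, that is,
$$\frac{\fval(j)}{\fval(W)}\geq\Big(\frac jW\Big)^{\gamma+\varepsilon}\qquad\text{for all }1\leq j\leq W.$$
For such $W$, choose $m$ with $F(j,m)\geq(1-\varepsilon)\fval(j)$ for all $j\leq W$. Apply Lemma \ref{lem:subst} with $b(x)=\lfloor\omega(x)W\rfloor$, rejecting the elements with $b(x)=0$. On weighted inputs of size at most $n$, each $x$ is then accepted with probability at least
$$(1-\varepsilon)\Big(\frac{\lfloor\omega(x)W\rfloor}{W}\Big)^{\gamma+\varepsilon}.$$
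As $\varepsilon\to0$ and $W\to\infty$, this tends to $\omega(x)^\gamma$.

There are countably many weighted inputs. A deterministic selector specifies, for each of them, whether its last element is accepted, so the deterministic selectors form a closed subset of $\{0,1\}^{\mathbb N}$. The probability measures on this set form a compact space in the weak topology, and each acceptance probability is a continuous function on it. Regard the selectors built above as such measures, by letting them reject everything after step $n$. Any limit point as $n\to\infty$, $\varepsilon\to0$, and $W\to\infty$ is the required selector.
\end{proof}

\section{Summary}

Our algorithm shares with \cite{BK15,BK21} the reduction to a sequence of maximum antichains and the idea of placing colors on the edges between them. The difference lies in how colors are passed on. The algorithm behind Theorem \ref{thm:BK} classifies the bipartite graphs that arise and recurses on smaller widths, losing a polynomial factor at each level of the recursion. Here all graphs are treated alike, and Lemma \ref{lem:split} loses nothing.

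For algorithms that serve every edge lying in a perfect matching of its gap, the exponent $3$ in Proposition \ref{prop:layer} cannot be lowered.

\begin{proposition}
For $t=3k$ there is a poset of width $t$ with $k+1$ levels whose gaps contain $k^3$ edges such that each of them lies in a perfect matching of its gap, and no chain contains the endpoints of two of them.
\end{proposition}

\begin{proof}
Let $H$ be a digraph on $U\cup V\cup\{q_1,\ldots,q_k\}$, where $|U|=|V|=k$. It has all loops, all arcs from $U$ to $V$, from $V$ to $q_1$, and from $q_k$ to $U$, and the arcs $q_iq_{i+1}$. Take $k+1$ copies of its vertex set as levels, join consecutive levels according to $H$, and take the transitive closure. The loops give a partition into $t$ chains, so the width is $t$.

Each of the $k$ gaps has $k^2$ edges from $U$ to $V$. Such an edge lies on a directed cycle of $H$, which together with loops gives a perfect matching. A chain cannot contain two of these edges from one gap, as levels are antichains. It cannot contain two from different gaps either, because a walk in $H$ from $V$ to $U$ has at least $k+1$ arcs.
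\end{proof}

So an improvement on $\gamma\leq4$ must either leave some edges unserved or let different layers share colors.

Two problems remain. The first is to find $\gamma$. The second is to decide whether the factor $\ln n$ can be removed, or more modestly whether $\val(w)=w^{\gamma+o(1)}$. A deterministic version of our algorithm would need integer masses, and we do not know how to keep the rounding errors that small over an unbounded number of insertions.

\end{document}
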